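\documentclass[prd,aps,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\dm}{\text{dm}}
\newcommand{\gas}{\text{gas}}
\newcommand{\gw}{\text{gw}}
\newcommand{\env}{\text{env}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Separating Accretion Disks and Dark Matter Spikes of Arbitrary Profile
in Intermediate Mass Ratio Inspirals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An intermediate mass ratio inspiral (IMRI) can feel an accretion disk and a dark
matter (DM) spike at the same time. Existing ways to tell them apart assume a
parametric profile for each. We separate them when both profiles are free
functions and neither dominates, using orbit-averaged Newtonian dynamical
friction. For small eccentricity $e$ and period $P$, the \textit{contraction
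index} $\dd\ln(e^2|\dot P|)/\dd\ln P$ equals $4/9$ for gravitational wave emission
and $1/6$ for every retrograde disk, while for a spike it measures the DM phase
space density. This gives an explicit and stable reconstruction of both profiles.
We also isolate the spike drag in prograde disks. At arbitrary eccentricity, we
prove that the inspiral determines both profiles once they are known inside the
last orbit. For a retrograde disk and a class of analytic profiles, any short arc
suffices, with no inner data. Finally, a retrograde power law disk raises the
eccentricity of all eccentric orbits exactly when its density falls no faster than
$r^{-5/2}$.
\end{abstract}
\maketitle

\section{Introduction}

Space-based gravitational wave (GW) detectors such as LISA \cite{LISA} will follow
compact objects for years as they spiral into massive black holes. Over so many
orbits, weak forces from the surrounding matter alter the signal. Intermediate mass
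ratio inspirals (IMRIs) are therefore probes of that matter.

One target is a dark matter (DM) \textit{spike}, which forms when a black hole grows
adiabatically in a halo \cite{Gondolo}. Its dynamical friction dephases the signal
\cite{Eda,Kavanagh} and changes the eccentricity \cite{Becker21,Dosopoulou}. An
accretion disk does both as well \cite{Sanchez,Secunda,Duque}. A detection of DM
thus has to exclude a disk whose structure is poorly known.

Becker and Sagunski \cite{BS} first evolved an IMRI in both environments. They
proposed the braking index, the dephasing index and the eccentricity evolution as
discriminators. Their formulas describe one power law force at a time, to second
order in eccentricity for the braking index and at zero eccentricity for the
dephasing index. Cole et al.\ \cite{Cole} distinguished parametric environments by
Bayesian model comparison. Later work derived eccentric dephasing prescriptions
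\cite{Takatsy}, studied signatures of forces that vary along the orbit \cite{Zwick},
and forecast measurements of disks \cite{Duque} and spikes \cite{LiZi} with eccentric
sources. Most recently, Yuan and Tang \cite{Yuan} combined both environments in one
eccentric waveform and found a degeneracy between the spike slope and the disk
parameters. These studies all rely on parametric models.

The aim of this paper is to remove that restriction. We treat the disk density and
the spike distribution function as two unknown functions, acting together at any
relative strength. A circular inspiral cannot separate them. We show that an
eccentric one can, and for small eccentricity we give the reconstruction explicitly.
The results are analytic and concern the orbit-averaged Newtonian model. We do not
forecast measurement errors.

Section \ref{sec:model} sets up the model and defines the new index. The results are
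stated in section \ref{sec:results} and discussed in section \ref{sec:discussion},
and section \ref{sec:concl} concludes. The longer derivations are in the appendices.

We set $G=c=1$.

\section{IMRI Modeling \label{sec:model}}

A secondary $m_2$ orbits a black hole $m_1\gg m_2$, with $m=m_1+m_2$. It moves in
the plane of a Keplerian disk and through an isotropic spike. Both are static, and
their profiles are smooth and nonnegative. The orbit has semimajor axis $a$ and
eccentricity $e$. Its binding energy and angular momentum per unit mass are $\E=m/2a$
and $L=\eta\sqrt{ma}$, where $\eta=\sqrt{1-e^2}$. The apsides are $r_p=a(1-e)$ and
$r_a=a(1+e)$.

Each environment gives an acceleration
\begin{equation}\label{eq:drag}
 -\Gamma\,\mathbf w,\qquad \mathbf w=\mathbf v-\sigma v_K\hat{\boldsymbol\phi},
 \qquad v_K=\sqrt{m/r},
\end{equation}
where $\hat{\boldsymbol\phi}$ is the azimuthal direction of the secondary's motion.
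We have $\sigma=0$ for the spike, $\sigma=+1$ for a prograde disk and $\sigma=-1$
for a retrograde disk.

\subsection{Dark Matter Spike}

Let $f$ be the DM mass per phase space volume, an arbitrary function of the binding
energy. We use Chandrasekhar's formula \cite{Chandra} with a constant Coulomb
logarithm and count the particles slower than the secondary, as in
\cite{Kavanagh,BS}. Writing their speed as $\nu v$,
\begin{equation}\label{eq:Gdm}
 \Gamma_\dm=\kappa\int_0^1 f\!\left(\nu^2\E+(1-\nu^2)\frac mr\right)\nu^2\,\dd\nu ,
\end{equation}
with $\kappa=16\pi^2m_2\log\Lambda$. It is convenient to express $f$ as a rate,
\begin{equation}
 \Phi(a)=\tfrac23\,\kappa\, f(m/2a).
\end{equation}
A power law spike $\rho_\dm\propto r^{-\alpha}$ has $f\propto\E^{\alpha-3/2}$. We
call a spike \textit{standard} if $f>0$ and
\begin{equation}\label{eq:standard}
 0\le \dd\ln f/\dd\ln\E\le 3/2 .
\end{equation}
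This covers $3/2\le\alpha\le3$ and allows the slope to vary.

\subsection{Accretion Disk}

For supersonic motion, the gas exerts a force $4\pi m_2^2I\rho_\text{b}/w^2$
\cite{Ostriker}, opposite to the relative velocity \cite{Sanchez,Duque}. We let the
density $\rho_\text{b}$ and the Coulomb factor $I$ be arbitrary functions of $r$.
Then
\begin{equation}\label{eq:Ggas}
 \Gamma_\gas=D(r)\frac{v_K^3}{w^3},\qquad D(r)=\frac{4\pi m_2I\rho_\text{b}}{v_K^3}.
\end{equation}
The retrograde case is the dynamical friction scenario of \cite{BS}. The $\alpha$ and
$\beta$ disks used there have $D\propto r^3$ and $D\propto r^{9/10}$. In the prograde
case, Eq.~(\ref{eq:Ggas}) needs $e\gg H/r$, where $H$ is the scale height.

\subsection{Orbital Evolution}

We describe the secular evolution by the two rates
\begin{equation}
 g=-\dot a/a,\qquad h=-\dot e/e .
\end{equation}
Each is a sum of GW, spike and gas contributions. GW emission gives \cite{Peters}
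\begin{align}
 g_\gw&=\frac{64}{5}\frac{m_1m_2m}{a^4\eta^7}
  \left(1+\frac{73}{24}e^2+\frac{37}{96}e^4\right),\nonumber\\
 h_\gw&=\frac{304}{15}\frac{m_1m_2m}{a^4\eta^5}
  \left(1+\frac{121}{304}e^2\right).\label{eq:peters}
\end{align}

Let $u$ be the eccentric anomaly and define
\begin{align}
 y^2&=r/a=1-e\cos u, & z&=v_\phi/v_K=\eta/y,\nonumber\\
 V&=2-y^2-z^2, & S&=V+(z-\sigma)^2 .
\end{align}
Here $V=v_r^2/v_K^2$ and $S=w^2/v_K^2$, and both $y^2$ and $z^2$ lie in $[1-e,1+e]$.
Brackets $\avg{\cdot}$ denote the uniform average over $u$, so a time average
carries an extra factor $y^2$.

Equation (\ref{eq:drag}) gives $\dot\E=\Gamma\,\mathbf v\cdot\mathbf w$ and
$\dot L=-\Gamma rw_\phi$. Averaging these and using $\eta^2=2\E L^2/m^2$, we obtain
\begin{align}
 g&=2\avg{\Gamma\,(2-y^2-\sigma z)},\label{eq:g}\\
 \dot L/L&=-\avg{\Gamma y^2(1-\sigma/z)},\label{eq:L}\\
 e^2h&=-\eta\avg{\Gamma yN},\label{eq:h}
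\end{align}
where
\begin{align}
 N&=2z(y^2-1)-\sigma(y^2-z^2)\nonumber\\
  &=(z-\sigma)(y^2-z^2)-zV .\label{eq:N}
\end{align}
An apsis $X$ obeys $\E=m/X-L^2/2X^2$. Differentiating and using
$v^2-L^2/X^2=2m(1/r-1/X)$ gives
\begin{equation}\label{eq:apsis}
 \pm ae\dot X=\avg{\Gamma\,(X-r)\,[2X-\sigma z(X+r)]},
\end{equation}
with the upper sign for $r_p$ and the lower for $r_a$. These relations are exact in
$e$.

\subsection{Gravitational Wave Signal}

We assume that the signal yields the frequency $\F(t)=1/P(t)$ and the eccentricity
$e(t)$. For known masses, subtracting Eq.~(\ref{eq:peters}) leaves
$g_\env=g_\dm+g_\gas$ and $h_\env=h_\dm+h_\gas$.

\subsubsection{Braking and Dephasing Index}

Consider a circular orbit with $g_\env\propto a^\lambda$. If the environment
dominates, the braking index $n_b=\F\ddot\F/\dot\F^2$ equals $1-2\lambda/3$. If GW
emission dominates, the dephasing scales as
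$\F^{-5/3}g_\env/g_\gw\propto\F^{-(13+2\lambda)/3}$.\footnote{In the notation of
\cite{BS}, $k_1=1+\lambda$ and this exponent is $-(11+2k_1)/3$. The sign of the first
term differs from the expression given there.} Both indices measure $\lambda$ only.
They identify the medium only if its slope is known beforehand.

\subsubsection{Contraction Index}

We define the \textit{contraction index}
\begin{equation}\label{eq:nc}
 n_c=\frac{\dd\ln(e^2|\dot P|)}{\dd\ln P}
    =2-n_b+\frac43\frac{\dd\ln e}{\dd\ln a}.
\end{equation}
It uses the same observables as \cite{BS} and needs neither masses nor redshift.
Since $\dot P=-\frac32Pg$, we have $n_c=C/g$ with
\begin{equation}\label{eq:C}
 C=g+\frac23\,a\frac{\dd g}{\dd a}+\frac43\,h .
\end{equation}
The derivative is taken along the inspiral. Because $C$ is linear in the rates, it
splits as $C=C_\gw+C_\env$, with $C_\env=C_\dm+C_\gas$.

\section{Results \label{sec:results}}

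\subsection{Accretion Disk or DM Spike Only}

A single environment can be identified from two signs.

\begin{theorem}\label{thm:signs}
Let $0<e<1$ and $\Gamma>0$ on the orbit. The environment's contribution to the
evolution obeys:
\begin{enumerate}
\item[(i)] $\dot r_p>0$ for every prograde disk;
\item[(ii)] $\dot r_p<0$ and $\dot e\le0$ for every spike with nondecreasing $f(\E)$;
\item[(iii)] $\dot r_p<0$ and $\dot e>0$ for every retrograde disk with nondecreasing
$r^{5/2}I\rho_\mathrm{b}$.
\end{enumerate}
The exponent $5/2$ is sharp: a retrograde disk with
$I\rho_\mathrm{b}\propto r^{-\beta}$ and $\beta>5/2$ gives $\dot e<0$ for $e$ near $1$.
For all three values of $\sigma$ and any profile, $\dot r_a<0$.
\end{theorem}

See appendix \ref{app:signs} for the proof. Part (ii) extends the known threshold
$\alpha=3/2$ for power law cusps \cite{Gould} to general $f$. For retrograde disks,
numerical averages had shown that the sign of $\dot e$ depends on the slope
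\cite{Sanchez}. Part (iii) gives the exact condition that holds at all
eccentricities. In the limit $e\to0$ alone, the threshold is $\beta=11/4$, by
Eq.~(\ref{eq:retro0}) below.

\subsection{Accretion Disk + DM Spike}

\subsubsection{Circular Inspiral}

For $e=0$ and a retrograde disk, Eq.~(\ref{eq:g}) gives $g_\env=D/2+T\Phi$, where
\begin{equation}\label{eq:T}
 (T\Phi)(a)=3\int_0^1\Phi\!\left(\frac{a}{2-\nu^2}\right)\nu^2\,\dd\nu
\end{equation}
is a weighted mean of $\Phi$ over $[a/2,a]$. Removing the spike and replacing $D$ by
$D+2T\Phi$ leaves $\F(t)$ unchanged. On a circular orbit, every spike is therefore
mimicked exactly by some disk.

\subsubsection{Weakly Eccentric Inspiral, Retrograde Disk}

\begin{theorem}\label{thm:main}
For any spike and any retrograde disk, up to terms of order $e^2$,
\begin{align}
 g_\gas&=\tfrac12D(a), & C_\gas&=\tfrac16\,g_\gas,\nonumber\\
 g_\dm&=(T\Phi)(a), & C_\dm&=\Phi(a),\label{eq:main}
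\end{align}
and $C_\gw=\frac49g_\gw$. Hence the observable
\begin{equation}\label{eq:Z}
 Z=\frac56\,g_\env+\frac23\,a\frac{\dd g_\env}{\dd a}+\frac43\,h_\env
\end{equation}
does not depend on the disk at this order, and
\begin{equation}\label{eq:inv}
 \Phi=Z+\tfrac16T\Phi,\qquad D=2(g_\env-T\Phi).
\end{equation}
\end{theorem}

Equation (\ref{eq:main}) is derived in appendix \ref{app:small}, and
Eq.~(\ref{eq:inv}) follows from $Z=C_\env-g_\env/6$. The remainders in
Eq.~(\ref{eq:inv}) scale with $D$ and $\Phi$, not with the GW rates. There are three
consequences.

\medskip\noindent\textbf{Identification.}
The index is a weighted mean,
\begin{equation}\label{eq:mean}
 n_c=\frac{\frac49g_\gw+\frac16g_\gas+n_\dm g_\dm}{g_\gw+g_\gas+g_\dm}+O(e^2),
\end{equation}
with $n_\dm=\Phi/T\Phi$. For a power law, $n_\dm=1/\tau(\alpha)$, where
\begin{equation}
 \tau(\alpha)=3\int_0^1(2-\nu^2)^{\alpha-3/2}\nu^2\,\dd\nu .
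\end{equation}
In particular $\tau(3/2)=1$, $\tau(2)=3\pi/8$, $\tau(5/2)=7/5$ and
$\tau(3)=3\pi/8+1/2$. For any standard spike, Eq.~(\ref{eq:standard}) gives
\begin{equation}\label{eq:tau}
 \Phi\le T\Phi\le\tau(3)\,\Phi ,
\end{equation}
so that $0.59<n_\dm\le1$. A standard spike thus moves $n_c$ above its vacuum value
$4/9$, and any retrograde disk moves it below.

\medskip\noindent\textbf{Instantaneous measurement.}
Since $0\le T\Phi\le g_\env$, every spike obeys $Z\le\Phi\le Z+g_\env/6$. For a
standard spike, Eq.~(\ref{eq:tau}) sharpens this to
\begin{equation}\label{eq:bracket}
 1.20\,Z\le\frac{32\pi^2}{3}\,m_2\log\Lambda\;f\!\left(\frac{m}{2a}\right)\le1.39\,Z ,
\end{equation}
again up to $O(e^2)$. The rates and their derivative at one instant thus fix
$f\log\Lambda$ to within $8\%$, without a model for the disk or a value for the spike
slope.

\medskip\noindent\textbf{Reconstruction.}
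Suppose the observation covers $a_\text{f}\le a\le a_\text{i}$ and gives an estimate
$\hat Z$. Fix any bounded guess for $\Phi$ on the unobserved interval
$[a_\text{f}/2,a_\text{f})$, and iterate $\hat\Phi\mapsto\hat Z+T\hat\Phi/6$ on the
observed one. As $T$ is an average, this map contracts the supremum norm by $1/6$ and
has a unique limit.

Let $\Delta_\text{in}$ be the largest error of the guess. Let
$\Delta_Z=\sup|\hat Z-\Phi+T\Phi/6|$, which contains the measurement error and the
$O(e^2)$ terms. For $k=0,1,\dots$ and $a\ge2^ka_\text{f}$, the limit obeys
\begin{equation}\label{eq:stable}
 |\hat\Phi(a)-\Phi(a)|\le\tfrac65\Delta_Z+6^{-k-1}\Delta_\text{in}.
\end{equation}
To see this, treat the two errors separately, by linearity. The first sums to a
geometric series. The second obeys $\delta\Phi=T\delta\Phi/6$ on the observed
interval, so it is at most $\Delta_\text{in}/6$ there. It loses another factor of $6$
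with each doubling of $a$, because $T$ samples only $[a/2,a]$. The disk then follows
from Eq.~(\ref{eq:inv}).

\subsubsection{Prograde Disk}

A prograde disk damps $e$ much faster than it changes $a$. This allows a different
elimination.

\begin{theorem}\label{thm:pro}
For any prograde disk, any spike with nondecreasing $f$, and any $0<e<1$,
\begin{equation}\label{eq:probound}
 g_\env-\frac{e\,h_\env}{1-e}\le g_\dm\le g_\env+\frac{e\,h_\env}{1+e}.
\end{equation}
For small $e$, bounded $\dd\ln e/\dd\ln a$, and arbitrary $D$ and $f$,
\begin{align}
 c_0D&=e^3h_\env+O(e^2D+e^3\Phi),\nonumber\\
 g_\dm&=g_\env-\frac1e\left(c_1-c_2\,a\frac{\dd}{\dd a}\right)(e^3h_\env)\nonumber\\
 &\quad+O(eD+e^2\Phi).\label{eq:pro}
\end{align}
The constants are $c_0=8\mathsf E/\pi\approx3.08$, $c_1=(16\chi-1)/9\approx0.680$ and
$c_2=\frac43(1-\chi)\approx0.740$. Here $\chi=\mathsf K/4\mathsf E$, and
$\mathsf K,\mathsf E$ are the complete elliptic integrals of modulus $\sqrt3/2$.
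\end{theorem}

In the remainders, $D$ and $\Phi$ stand for the size of the profiles and their first
few derivatives in $\ln r$. The gas term removed in Eq.~(\ref{eq:pro}) is of order
$D/e$, so the remainder is smaller by $e^2$.

To prove Eq.~(\ref{eq:probound}), note that $\dot r_p\ge0\ge\dot r_a$ for the gas means
\[
 -\frac{e\,h_\gas}{1+e}\le g_\gas\le\frac{e\,h_\gas}{1-e}.
\]
This implies $h_\gas\ge0$, and Theorem \ref{thm:signs}(ii) gives $h_\gas\le h_\env$.
Equation (\ref{eq:pro}) is derived in appendix \ref{app:small}.

\subsubsection{Arbitrary Eccentricity}

The separation does not rely on the expansion in $e$. Call a profile \textit{regular}
if it is a finite sum $\sum_jr^{\lambda_j}A_j(r)$, with $\lambda_j\ge-3/2$ and each
$A_j$ real analytic on $[0,\infty)$. For $D$ and $\Phi$, this allows densities as
steep as $r^{-3}$. It includes any number of power law components, smoothly broken
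power laws and exponential cutoffs.

\begin{theorem}\label{thm:unique}
Suppose that two environments, each with a disk and a spike, produce the same $a(t)$
and $e(t)$ on an arc $a_\mathrm{f}\le a\le a_\mathrm{i}$ of positive length, with
$\dot a<0$ and $0<e<1$. Let the masses and the sense of rotation be the same.
\begin{enumerate}
\item[(a)] If the disks agree for $r\le r_a(a_\mathrm{f})$ and the functions $\Phi$
agree for $a\le a_\mathrm{f}$, then the disks agree for $r\le r_a(a_\mathrm{i})$ and
the functions $\Phi$ agree for $a\le a_\mathrm{i}$.
\item[(b)] If the disks are retrograde and all four profiles are regular, the two
environments agree everywhere.
\end{enumerate}
\end{theorem}

The proof is in appendix \ref{app:unique}. Part (a) holds for either sense of
rotation and for all smooth profiles. Part (b) needs no inner data, and it covers the
power law disks and spikes of \cite{BS}. Unlike Eq.~(\ref{eq:stable}), Theorem
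\ref{thm:unique} gives no error bound for noisy data.

\section{Discussion \label{sec:discussion}}

\subsection{Origin of the Separation}

The velocity divergence of Chandrasekhar's friction is proportional to the phase
space density of the medium at the velocity of the body \cite{Rosenbluth}. Near a
circular orbit, $C$ combines the damping of the epicycle with the convergence of
neighboring values of $a$. It therefore measures a contraction of phase space volume,
much like Robinson's sum of damping rates in storage rings \cite{Robinson}. Density
gradients move damping between the two terms but do not change the sum.

A spike contains particles that move with the secondary, and $C_\dm$ counts them. A
cold retrograde disk contains none. Its value $1/6$ is fixed by the geometry of the
flow.

\subsection{Range of Validity}

For power law retrograde disks, appendix \ref{app:small} gives the $O(e^2)$ term in
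$Z$. On a GW dominated inspiral it is about $0.25\,e^2g_\gas$ for the $\beta$ disk and
$5.8\,e^2g_\gas$ for the $\alpha$ disk. The signal of a standard spike is at least
$0.42\,g_\dm$. At $e=0.05$ and equal drag, the leading contamination is thus below
$4\%$ for both disks.

The cancellation of the disk profile also holds for other drag laws. If the gas force
scales as $w^\delta$, then $1/6$ becomes $(3+\delta)/6$. A weak velocity dependence of
$I$ therefore changes this constant only slightly.

Prograde orbits with $e\ll H/r$ undergo Type--I migration, which
Eq.~(\ref{eq:Ggas}) does not describe. For a surface density $\propto r^{-s}$, linear
theory gives $h_\gas>0$ and $g_\gas/h_\gas=(2.7+1.1s)(H/a)^2/0.78$ \cite{Tanaka}. For
nondecreasing $f$, Theorem \ref{thm:signs}(ii) then yields
\[
 |g_\dm-g_\env|\le\frac{|2.7+1.1s|}{0.78}\left(\frac Ha\right)^2h_\env .
\]

We have left out relativistic corrections, halo feedback \cite{Kavanagh}, anisotropy,
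the inner edge of the spike, accretion onto the secondary and the friction from fast
particles \cite{Dosopoulou}. The local gas drag also omits resonant torques, which can
affect $\dot e$ \cite{Sanchez,Hegade}. Our constants hold only where these effects are
small.

\subsection{Observational Signatures}

All of these tests need the environmental part of $\dot e$. The circular degeneracy
shows that information beyond the circular chirp is unavoidable once the disk profile
is free. The quantities recovered are $I\rho_\text{b}$ and $f\log\Lambda$, so the
surface density and scale height of the disk are not obtained separately. Exact
uniqueness also does not rule out strong statistical correlations such as those in
\cite{Yuan}. The accuracy that LISA can reach on $Z$ remains to be determined.

\section{Conclusions \label{sec:concl}}

We asked whether one inspiral can separate an accretion disk from a DM spike when
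neither profile is known.

\begin{itemize}
\item A circular inspiral cannot. At small nonzero eccentricity, the contraction index
is $1/6$ for every retrograde disk, $4/9$ in vacuum, and between $0.59$ and $1$ for
standard spikes.
\item When both act, Eq.~(\ref{eq:inv}) reconstructs the two profiles stably. For
prograde disks, Eq.~(\ref{eq:pro}) gives the disk profile and the spike drag.
\item At any nonzero eccentricity, the two profiles are unique under the conditions of
Theorem \ref{thm:unique}. A single environment that meets the conditions of Theorem
\ref{thm:signs} is identified by the signs of $\dot r_p$ and $\dot e$.
\end{itemize}
A stable inversion at large eccentricity and a relativistic version of the index are
left for future work.

\appendix

\section{Derivation of the sign conditions \label{app:signs}}

\noindent\textbf{Apsides.}
For $\sigma\le0$, the square bracket in Eq.~(\ref{eq:apsis}) is positive, so both
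apsides decrease. Now let $\sigma=1$. For $X=r_p$ we have $z=\sqrt{X(1+e)/r}$, so
$z(X+r)\ge2X\sqrt{1+e}>2X$ and $\dot r_p>0$. For $X=r_a$, the function $z(X+r)$
decreases with $r$ on the orbit. It is at most $2a\sqrt{1+e}<2X$, so $\dot r_a<0$.

\medskip\noindent\textbf{Spike.}
For $\sigma=0$, Eq.~(\ref{eq:h}) reads
\begin{equation}\label{eq:hdm}
 e\,h_\dm=2\eta^2\avg{\Gamma_\dm\cos u}.
\end{equation}
If $f$ is nondecreasing, Eq.~(\ref{eq:Gdm}) is nonincreasing in $r$ at fixed $\E$.
Pairing $u$ with $\pi-u$ gives $h_\dm\ge0$.

\medskip\noindent\textbf{Retrograde disk.}
Here $S=3-y^2+2z$, and
\[
 e^2h_\gas=-\eta\avg{y^2D(r)\,\frac{N}{yS^{3/2}}},
\]
where $y^2D$ is positive and nondecreasing by assumption. The function
$N=2\eta(y-1/y)+y^2-\eta^2/y^2$ increases with $y$. By Eq.~(\ref{eq:N}), it is negative
at $r_p$ and positive at $r_a$. Replacing $y^2D$ by its value at the zero of $N$
therefore cannot increase the average. It remains to show that
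\[
 J=\avg{y^{-1}NS^{-3/2}}>0 .
\]

On $0\le u\le\pi$ we have $e\sin u=y\sqrt V$. Hence
$\dd/\dd u=(\sqrt V/2y)\,\mathcal D$, with $\mathcal D=y\partial_y-z\partial_z$. We find
$\mathcal DV=-2(y^2-z^2)$ and $\mathcal DS=-2(y^2+z)$. For any $\Psi(y,z)$,
\[
 \frac{\dd}{\dd u}\big(\sqrt V\,\Psi\big)
 =\frac{V\,\mathcal D\Psi-(y^2-z^2)\Psi}{2y}.
\]
This averages to zero, since $V=0$ at the apsides. Choose $\Psi=(2+2z+V)S^{-3/2}$ and
add the derivative to the integrand of $J$. With the second form of $N$ in
Eq.~(\ref{eq:N}), we obtain
\begin{equation}
 J=\avg{\frac{V\,\Pi}{2yS^{5/2}}},
\end{equation}
where
\begin{align*}
 \Pi&=3(2+2z+V)(y^2+z)-(4z+3y^2-3z^2)S\\
    &=y^2(3+z-6z^2)+7z^2+3z^3 .
\end{align*}
This is linear in $y^2\in[0,2-z^2]$ and positive at $y^2=0$. At $y^2=2-z^2$ it equals
\[
 6(1-z^2)^2+2z+4z^2+2z^3>0 .
\]
Thus $\Pi>0$ on the orbit, and $J>0$.

\medskip\noindent\textbf{Sharpness.}
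Let $D\propto y^{3-2\beta}$ with $b=2\beta-5>0$. Using $N=y^2(1+2z)-z(2+z)$, we see
that $\dot e$ is a positive multiple of
\[
 \avg{\frac{z^b\,y\,(1+2z)}{S^{3/2}}}-\avg{\frac zy\,\frac{z^b(2+z)}{S^{3/2}}},
 \qquad 1\le S<6 .
\]
As $e\to1$, $z\to0$ for $u\ne0$, so the first term vanishes by dominated convergence.
In the second, $(z/y)\,\dd u=\dd\phi$ and $z^2=1+e\cos\phi$, with $\phi$ the true
anomaly. As $z\ge1$ on half the range of $\phi$, this term is at least $6^{-3/2}$.
Hence $\dot e<0$ for $e$ near $1$.

\section{Derivation of the contraction index \label{app:small}}

The averages are invariant under $(e,u)\to(-e,\pi-u)$. For $\sigma\le0$ their
integrands are smooth at $e=0$, where $N=0$. So $g$ and $h$ are smooth and even in $e$.
Along the inspiral,
\[
 a\frac{\dd}{\dd a}=a\partial_a+\frac hg\,e\partial_e ,
\]
with the total rates in $h/g$. This ratio is locally bounded because $g>0$. We may
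therefore evaluate Eq.~(\ref{eq:C}) at $e=0$, with an error $O(e^2)$. Below,
$x=e\cos u$.

\medskip\noindent\textbf{GW emission.}
With $g_\gw\propto a^{-4}$ and $h_\gw=\frac{19}{12}g_\gw$, we get
$C_\gw/g_\gw=1-\frac83+\frac{19}9=\frac49$.

\medskip\noindent\textbf{Spike.}
Regard $\Gamma_\dm$ as a function $\Gamma(r,\E)$. Equations (\ref{eq:g}) and
(\ref{eq:hdm}) give $g_\dm=2\Gamma=T\Phi$ and $h_\dm=-r\partial_r\Gamma$, both at $r=a$.
Also $a\,\dd g_\dm/\dd a=2(r\partial_r-\E\partial_\E)\Gamma$. The radial derivatives
cancel in $C$, which leaves
\begin{align}
 C_\dm&=2\Gamma-\tfrac43\E\partial_\E\Gamma
  =\frac{2\kappa}3\int_0^1\left(3\nu^2f-2\E\nu^4f'\right)\dd\nu\nonumber\\
 &=\frac{2\kappa}3\Big[\nu^3f\big((2-\nu^2)\E\big)\Big]_0^1=\Phi(a).
\end{align}

\medskip\noindent\textbf{Retrograde disk.}
We have $z=1+x/2+O(e^2)$ and $S=4+2x+O(e^2)$, and
\begin{align*}
 N&=-4x-2x^2+e^2+O(e^3),\\
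 y\Gamma_\gas&=\tfrac18\left[D-x\left(aD'+\tfrac54D\right)\right]+O(e^2),
\end{align*}
with $D$ and $D'$ taken at $a$. Since $\avg{x^2}=e^2/2$, Eqs.~(\ref{eq:g}) and
(\ref{eq:h}) give
\begin{equation}\label{eq:retro0}
 g_\gas=\tfrac12D,\qquad h_\gas=-\tfrac14\left(aD'+\tfrac54D\right).
\end{equation}
The terms in $D'$ cancel in $C$, and $C_\gas=D/12$. This proves Theorem
\ref{thm:main}. For a force $\propto w^\delta$, we have
$\Gamma\propto S^{(\delta-1)/2}$. The coefficient $5/4$ then becomes $(3-\delta)/4$,
and $C_\gas/g_\gas=(3+\delta)/6$.

For the next order, take $D\propto r^\lambda$ and write $yS=Q$, so that
$\Gamma_\gas=D(a)\,y^{2\lambda+3/2}Q^{-3/2}$. We need
\begin{align*}
 Q&=4-e^2-\tfrac34x^2-\tfrac14x^3+O(e^4),\\
 N&=e^2-(4-2e^2)x-2x^2-\tfrac74x^3+O(e^4),
\end{align*}
and $\avg N=1-\eta+2\eta\avg{y-1/y}=\frac9{64}e^4+O(e^6)$. These give
\begin{align*}
 g_\gas&=\tfrac12D\,(1+G_2e^2),\\
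 h_\gas&=-\tfrac18D\left(2\lambda+\tfrac52+H_2e^2\right),\\
 G_2&=\tfrac14\lambda(\lambda-1)+\tfrac1{32},\\
 H_2&=\tfrac14\lambda^3+\tfrac1{16}\lambda^2-\tfrac9{16}\lambda-\tfrac{49}{128},
\end{align*}
up to $O(e^4)$. The leading disk term in $Z$ is then
\[
 \frac{e^2g_\gas}3\left[\left(2\lambda+\frac52
 +4\frac{\dd\ln e}{\dd\ln a}\right)G_2-H_2\right].
\]
Section \ref{sec:discussion} uses $\dd\ln e/\dd\ln a=19/12$ with $\lambda=9/10$ and
$\lambda=3$.

\medskip\noindent\textbf{Prograde disk.}
Averages of this type are familiar from planet formation \cite{Adachi,Muto}. Let
$c=\cos u$, $W=1-\frac34c^2$ and $I_k=\avg{W^{-k/2}}$. For $\sigma=1$,
\begin{align*}
 S&=e^2\left[W+\tfrac16ec\,(5W-2)+O(e^2)\right],\\
 2-y^2-z&=\tfrac12e\,(c+eW)+O(e^3),\\
 N&=-e^2+O(e^3).
\end{align*}
Now $eg_\gas$ and $e^3h_\gas$ are smooth and even in $e$. Using $c^2=\frac43(1-W)$, we
find, up to $O(e^2)$,
\begin{align*}
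 e^3h_\gas&=I_3D,\\
 e\,g_\gas&=\tfrac13(8I_1-7I_3+2I_5)D-\tfrac43(I_3-I_1)\,aD' .
\end{align*}
The derivative of $\sin u\cos u\,W^{-3/2}$ averages to zero, which gives
$3I_5=10I_3-4I_1$. With $I_1=2\mathsf K/\pi$ and $I_3=8\mathsf E/\pi=c_0$, we get
$eg_\gas=c_0(c_1D-c_2aD')$. Finally, $e^3h_\env=e^3h_\gas+O(e^3\Phi)$, and eliminating
$D$ gives Eq.~(\ref{eq:pro}).

\section{Derivation of uniqueness \label{app:unique}}

The rates are linear in the profiles. The differences $\delta D$ and $\delta\Phi$ of
the two environments therefore produce zero rates along the common arc.

\medskip\noindent\textbf{Part (a).}
On the arc, $e$ is a smooth function of $a$. GW emission and both drags lower $r_a$, so
$R(a)=a(1+e(a))$ has $R'>0$. Set $A(s)=\delta D(R(s))$ and $B(s)=\delta\Phi(s)$. Let
$a_*$ be the largest value such that both vanish on $[a_\text{f},a_*]$. Suppose that
$a_*<a_\text{i}$, and take $a\in[a_*,a_*+\varepsilon]$ with $\varepsilon$ small.

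The disk difference contributes only near apocenter, at $r=R(s)$ with $a_*\le s\le a$.
There, $\dd u=\dd r/\sqrt{(r-r_p)(R(a)-r)}$ is a smooth positive multiple of
$(a-s)^{-1/2}\dd s$.

For the spike, Eq.~(\ref{eq:Gdm}) can be written as
\[
 \delta\Gamma_\dm=\frac{\kappa}{2(m/r-\E)^{3/2}}
 \int_\E^{m/r}\delta f(\E')\sqrt{\frac mr-\E'}\;\dd\E' .
\]
Only $\E'=m/2s$ with $a_*\le s\le a$ contributes. Since $e<1$, we have $R(a)<2a_*$ for
small $\varepsilon$. The kernel is then smooth and positive on the whole orbit.

Equation (\ref{eq:L}), and Eq.~(\ref{eq:apsis}) with $X=r_a$, now take the form
\begin{align}
 0&=\int_{a_*}^a\left[k_{11}\,(a-s)^{-1/2}A(s)+k_{12}B(s)\right]\dd s,\label{eq:V1}\\
 0&=\int_{a_*}^a\left[k_{21}\,(a-s)^{1/2}A(s)+k_{22}B(s)\right]\dd s,\label{eq:V2}
\end{align}
with smooth $k_{ij}(a,s)$. The extra power of $a-s$ in Eq.~(\ref{eq:V2}) comes from the
factor $X-r$: a tangential drag at apocenter does not move the apocenter. We have
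$k_{11}(a,a)\ne0$, because $z=\sqrt{1-e}\ne\sigma$ at apocenter. We have
$k_{22}(a,a)\ne0$, because $X-r>0$ elsewhere on the orbit.

Differentiating Eq.~(\ref{eq:V2}) gives, for some constant $M$,
\[
 |B(a)|\le M\int_{a_*}^a\left[(a-s)^{-1/2}|A|+|B|\right]\dd s .
\]
Next we apply Abel's transform to Eq.~(\ref{eq:V1}): multiply by $(a'-a)^{-1/2}$ and
integrate over $a\in[a_*,a']$. The kernel of $A$ becomes
\[
 \int_0^1\frac{k_{11}(s+\xi(a'-s),s)}{\sqrt{\xi(1-\xi)}}\,\dd\xi ,
\]
which is smooth and equals $\pi k_{11}(s,s)$ at $a'=s$. The kernel of $B$ becomes a
smooth multiple of $(a'-s)^{1/2}$. Differentiating in $a'$ gives
\[
 |A(a)|\le M\int_{a_*}^a\left[|A|+(a-s)^{-1/2}|B|\right]\dd s .
\]
So the maximum of $|A|+|B|$ on $[a_*,a_*+\varepsilon]$ is at most
$M(\varepsilon+2\sqrt\varepsilon)$ times itself. It vanishes for small $\varepsilon$,
which contradicts the choice of $a_*$.

\medskip\noindent\textbf{Part (b).}
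We continue the solution of the averaged equations for the first environment towards
$a=0$. This is only a mathematical device, and the model need not be physical there.

For $a\le a_\text{i}$, regularity and $S\ge1$ for the disk give $\Gamma\le Mr^{-3/2}$
for both media. Also $|yN|\le5e$ and $y\ge\eta/\sqrt2$. After enlarging $M$,
\[
 0\le g_\env\le Ma^{-3/2}\eta^{-3},\qquad e|h_\env|\le Ma^{-3/2}\eta^{-2}.
\]
Comparison with Eq.~(\ref{eq:peters}) shows that $h>0$ near $e=1$, uniformly for
$a\le a_\text{i}$. So $e$ stays away from $1$. It cannot reach $0$ at positive $a$,
because $h/g$ is locally bounded. The solution $e(a)$ thus exists on $(0,a_\text{i}]$.
For positive constants $M_1$ and $M_2$, it obeys
\[
 a\frac{\dd e}{\dd a}=\frac{eh}{g}\ge M_1e-M_2a^{5/2}.
\]
Integrating towards smaller $a$ shows that $e\to0$ as $a\to0$.

The rates are analytic in $(a,e)$, so $e(a)$ is analytic. The differences $\delta g$
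and $\delta h$ are then analytic along this curve. They vanish on an arc, and hence on
all of $(0,a_\text{i}]$.

Suppose that the profiles differ. Collect terms whose exponents differ by integers, and
let $\lambda\ge-3/2$ be the lowest exponent that survives in either difference. As
$a\to0$,
\[
 a^{-\lambda}\delta D(ar)\to d\,r^\lambda,\qquad
 a^{-\lambda}\delta\Phi(ar)\to p\,r^\lambda ,
\]
with $(d,p)\ne(0,0)$. The convergence includes all derivatives on compact sets of
$r>0$. Written in terms of $D$ and $\Phi$, the rates are invariant under a common
rescaling of lengths. The limiting power laws therefore have $g=h=0$ at $e=0$ for all
$a$, and so $C=0$. Equation (\ref{eq:main}), which is linear in the profiles, gives
\[
 \frac d2+\tau p=0,\qquad \frac d{12}+p=0,
\]
with $\tau=\tau(3/2-\lambda)\le\tau(3)<6$. Hence $d=p=0$, a contradiction.

\end{document}
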